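# Classification and Uniqueness of Homogeneous Black Branes with Anisotropic Scaling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify homogeneous scaling black branes in Einstein–Maxwell–dilaton theory with a negative cosmological constant. For nilpotent, and more generally unimodular completely solvable, horizon groups of any dimension, we give necessary and sufficient conditions for existence with arbitrary electric flux and invariant magnetic two-form. The solution is unique, and its exponents follow from linear algebra. We then drop the diagonal and power-law ansatz. A monotone function of the radius bounds the asymptotic exponents of static homogeneous branes, and only the scaling solution saturates the bound. As applications we complete the five-dimensional list, find sharp coupling thresholds for filiform horizons, and show that every nilsoliton carries a magnetic brane at large dilaton coupling. We also obtain a magnetic brane on a group that admits no Ricci soliton.

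## 1. Introduction

Strongly coupled matter often singles out spatial directions. Its holographic description then calls for black branes that are homogeneous without being isotropic. Time and space scale with separate exponents $z$ and $\alpha_i$, and the entropy grows as $T^{S/z}$, where $S=\sum_i\alpha_i$. One would like to know which horizons and exponents a given bulk theory allows, and whether the asymptotic scaling determines the black brane.

Extremal homogeneous horizons were organized by Bianchi type in [2]. Vacuum black holes with Nil and Solv horizons are due to Cadeau and Woolgar [3]. They were extended to Einstein solvmanifolds and nilsolitons by Hervik [4], and to Bianchi VI$_h$ in [5]. Charged solutions and numerical flows appear in [6–8]. Most recently, Amano [1] reduced the Einstein–Maxwell–dilaton (EMD) equations to algebraic conditions within a diagonal power-law ansatz and constructed electric, magnetic and dyonic families. That work leaves open the classification of the admissible Lie algebras and magnetic two-forms, and it does not address solutions outside the ansatz.

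We treat both questions in every dimension. Theorem 1 decides when a unimodular solvable algebra with non-negative Killing form, together with given fluxes, supports a scaling brane. It also gives uniqueness and the exponents. Theorem 2 is a no-hair theorem. It allows a non-diagonal spatial metric with arbitrary radial dependence, and shows that

$$
\limsup_{\text{boundary}}\ \frac{\log(\text{lapse})}{\log(\text{area})}\le\frac zS ,
$$

where $z$ and $S$ belong to the scaling brane with the same algebra and fluxes. Equality holds only for that brane. The theorem covers the $\kappa=0$, $\Lambda<0$ examples of [1], including Bianchi VI$_h$.

Our method adapts the convexity theory of Kempf and Ness [9], as applied to Ricci solitons by Lauret [10]. Without fluxes, our exponent formula gives Nikolayevsky's pre-Einstein derivation, and our positivity condition is modelled on his criterion for nilsolitons [11]. Related soliton problems have been studied for Yang–Mills fields [12] and for three-forms [13], where a diagonal existence criterion and examples without nilsolitons are known. Other monotone functions occur in Bianchi cosmology [14] and in flows between Bianchi attractors [15].

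Section 2 writes the field equations in terms of a convex potential. Section 3 classifies the scaling solutions, and Sec. 4 proves uniqueness beyond the ansatz. Section 5 contains examples and Sec. 6 our conclusions. Appendix A treats non-unimodular groups, and Appendix B treats magnetic fields on general nilsolitons.

## 2. Homogeneous black branes in Einstein–Maxwell–dilaton theory

### 2.1 Action and homogeneous geometry

We use the conventions of [1],

$$
I=\frac12\int d^{n+2}x\,\sqrt{-g}\,\Big[R-2\Lambda-(\partial\phi)^2-\tfrac12e^{\lambda\phi}F^2\Big],\qquad \Lambda<0 .
$$

Let $G$ be a simply connected Lie group with $n$-dimensional Lie algebra $\mathfrak g$, structure constants $c_{ij}{}^k$ and invariant coframe $\theta^i$. We consider

$$
ds^2=-N(\rho)^2dt^2+d\rho^2+h_{ij}(\rho)\theta^i\theta^j,\qquad \phi=\phi(\rho),\qquad
F=\frac{qe^{-\lambda\phi}N}{V}\,d\rho\wedge dt+B. \tag{2.1}
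$$

Here $V=\sqrt{\det h}$, and $B$ is a constant closed invariant two-form of any rank. We call $(\mathfrak g,B,q)$ the *data*. There is a nondegenerate horizon at $\rho=0$, so $N$ is odd with $N'(0)>0$, while $h$ and $\phi$ are even.

Put $L=\frac12h^{-1}h'$, $x=\log V$, $\ell=N'/N$ and $W=NV$. The matter enters through

$$
\mathsf B^i{}_j=e^{\lambda\phi}B^{ik}B_{jk},\quad \mathcal B=\tfrac12\operatorname{tr}\mathsf B,\quad
\mathcal E=\frac{q^2e^{-\lambda\phi}}{V^2},\quad
\gamma=\frac{-2\Lambda+\mathcal B+(n-1)\mathcal E}{n}>0 .
$$

From now on $\mathrm{Ric}$ and $R$ refer to $h$. The temporal, spatial and dilaton equations are

$$
\frac{(W\ell)'}W=\gamma,\qquad
\frac{(WL)'}W=\mathrm{Ric}-\mathsf B+(\gamma-\mathcal E)I,\qquad
\frac{(W\phi')'}W=\frac\lambda2(\mathcal B-\mathcal E). \tag{2.2}
$$

The difference of the radial and temporal equations is

$$
x''-\ell x'+\operatorname{tr}L^2+\phi'^2=0. \tag{2.3}
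$$

With $\tau(X)=\operatorname{tr}\operatorname{ad}X$, the mixed Einstein equation $\operatorname{div}L=0$ and the remaining Maxwell equation are

$$
\operatorname{tr}(L\operatorname{ad}X)=\tau(LX)\quad\text{for all }X\in\mathfrak g,\qquad \delta_hB=0. \tag{2.4}
$$

### 2.2 A convex potential

Let $\mathcal X$ be the space of pairs $y=(h,\phi)$. A tangent vector is a pair $\zeta=(D,s)$, with $D$ an $h$-symmetric matrix, $\delta h=2hD$ and $\delta\phi=s$. The inner product $\operatorname{tr}(D\tilde D)+s\tilde s$ makes $\mathcal X$ a symmetric space with geodesics

$$
u\mapsto\big(h(e^{uD}\cdot,e^{uD}\cdot),\ \phi+us\big).
$$

A solution is a curve with velocity $y'=(L,\phi')$ and covariant acceleration $y''=(L',\phi'')$. We write $\mathbf 1=(I,0)$.

Let $K$ be the Killing form and $H$ the vector dual to $\tau$. The standard formula [10] is $\mathrm{Ric}=M-\frac12K-\operatorname{Sym}\operatorname{ad}H$. Here $M$ is determined by

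$$
\operatorname{tr}(MD)=-\tfrac14\sum_{i,j,k}(d_i+d_j-d_k)(c_{ij}{}^k)^2
$$

for $D=\operatorname{diag}(d_i)$ in an orthonormal frame. In such a frame,

$$
U:=-R+\mathcal B+\mathcal E=\tfrac14\sum(c_{ij}{}^k)^2+\tfrac12\sum K_{ii}+\sum\tau_i^2+\tfrac12e^{\lambda\phi}\sum B_{ij}^2+\mathcal E. \tag{2.5}
$$

To any basis of $\mathfrak g$ we attach a set of *weights* $\omega\in\mathbb R^n\oplus\mathbb R$. With $\epsilon_i$ the unit vectors of $\mathbb R^n$, they are

$$
(\epsilon_i+\epsilon_j-\epsilon_k,\,0)\ \text{ if }c_{ij}{}^k\ne0,\qquad
(\epsilon_i+\epsilon_j,\,-\tfrac\lambda2)\ \text{ if }B_{ij}\neq0,\qquad
\big(\textstyle\sum_i\epsilon_i,\,\tfrac\lambda2\big)\ \text{ if }q\neq0 .
$$

Along the geodesic in a diagonal direction $\zeta$, the corresponding term of (2.5) is multiplied by $e^{-2u\langle\omega,\zeta\rangle}$. The terms $K_{ii}$ and $\tau_i^2$ scale with $\omega=(\epsilon_i,0)$. When they are nonzero, this vector is a bracket weight or the average of two.

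The data are preserved by the Lie algebra $\mathfrak s$ of pairs $(D,s)$, not necessarily symmetric, with

$$
D\in\operatorname{Der}\mathfrak g,\qquad B(D\cdot,\cdot)+B(\cdot,D\cdot)=\tfrac{\lambda s}2B,\qquad q\big(\operatorname{tr}D+\tfrac{\lambda s}2\big)=0 .
$$

The corresponding group $\mathcal G$ consists of automorphisms of $G$ combined with dilaton shifts. It maps solutions to solutions with the same data.

Suppose that $\mathfrak g$ is solvable and $K\ge0$. This holds for all nilpotent and all completely solvable algebras. Every term of (2.5) is then non-negative, and so

$$
\operatorname{Hess}U(\zeta,\zeta)\ge0,\quad\text{with equality if and only if }\zeta\in\mathfrak s. \tag{2.6}
$$

For any $\mathfrak g$, differentiating (2.5) gives

$$
\tfrac12\nabla U=\big(\mathrm{Ric}-\mathsf B-\mathcal EI,\ \tfrac\lambda2(\mathcal B-\mathcal E)\big)+C,
\qquad \langle C,(D,s)\rangle=\operatorname{tr}(D\operatorname{ad}H)-\tau(DH).
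$$

The vector $C$ is orthogonal to $\mathbf 1$, and it vanishes for unimodular $\mathfrak g$. The spatial and dilaton equations, and their component along $\mathbf 1$, become

$$
\frac{(Wy')'}W=\mathcal F:=\tfrac12\nabla U-C+\gamma\mathbf 1,\qquad
\frac{(Wx')'}W=\langle\mathcal F,\mathbf 1\rangle=P:=-2\Lambda-U. \tag{2.7}
$$

The first condition in (2.4) is linear in $L$ with constant coefficients, so it also holds for $L'$. Taking $X=H$ shows that $y'$, $y''$ and $\mathcal F$ are orthogonal to $C$.

### 2.3 The scaling ansatz

A *scaling brane* is a solution of the form

$$
ds^2=-r^{2z}f\,dt^2+\frac{dr^2}{r^2f}+h(r^A\cdot,r^A\cdot),\quad \phi=\phi_0+\sigma\log r,\quad f=f_0\Big[1-\Big(\frac{r_h}r\Big)^{z+S}\Big]. \tag{2.8}
$$

Here $A$ is $h$-symmetric with eigenvalues $\alpha_i$, the vector $a=(A,\sigma)$ lies in $\mathfrak s$, and $z>0$, $S=\operatorname{tr}A>0$. This is the $\kappa=0$, constant-source class of [1]. We set $z=1$ by redefining $r$ and $t$.

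Substitution in (2.2) gives $f_0=\gamma/(1+S)$ and

$$
C-\tfrac12\nabla U=\gamma(\mathbf 1-a). \tag{2.9}
$$

Equivalently,

$$
\mathrm{Ric}-\mathsf B=\gamma A-(\gamma-\mathcal E)I,\qquad \gamma\sigma=\tfrac\lambda2(\mathcal B-\mathcal E). \tag{2.10}
$$

Comparison with (2.7) gives $P=\gamma S$.

If $B$ is coclosed, both $\mathrm{Ric}$ and $\mathsf B$ are divergence free, so $A$ obeys (2.4). Pairing (2.9) with $a$ then gives $|a|^2=S$, which is (2.3). A scaling brane is therefore the same thing as a solution of (2.9) with $0\ne a\in\mathfrak s$ and $\delta_hB=0$.

## 3. Classification of scaling solutions

### 3.1 Neutral and electric solutions

For $B=0$, known results settle the problem on every Lie group. Equation (2.10) reads $\mathrm{Ric}=-cI+D$, with $c=\gamma-\mathcal E$ and the nonzero derivation $D=\gamma A$. Automorphisms preserve $R$ and $\operatorname{div}D=0$, so $\operatorname{tr}(\mathrm{Ric}\,D)=0$. Hence $\operatorname{tr}D^2=c\operatorname{tr}D$ and $c>0$. The horizon is an expanding Ricci soliton, and every homogeneous expanding soliton is isometric to a solvsoliton [16].

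Conversely, take such a metric with $D\neq0$ and put $d=\operatorname{tr}D/c$. If $q\ne0$, the condition $\lambda\sigma=-2S$ requires $\lambda\neq0$ and $\mathcal E=4dc/\lambda^2$. The relation $nc=-2\Lambda-\mathcal E$ then fixes the scale of $h$, and $\mathcal E$ fixes $\phi_0$. We obtain a scaling brane with $1/S=1/d+4/\lambda^2$. For $q=0$ the last term is absent, and we recover the construction of [4].

### 3.2 Magnetic and dyonic solutions

In this subsection $\mathfrak g$ is unimodular and solvable with $K\geq0$, and $B$ and $q$ are arbitrary.

**The exponents.** Let $\mathfrak t\subset\mathfrak s$ be a maximal subspace of commuting elements that are diagonalizable over $\mathbb R$. Any two such subspaces are conjugate under $\mathcal G$, because maximal split tori of a real algebraic group are conjugate under its identity component [17]. Define $a_*=(A_*,\sigma_*)\in\mathfrak t$ by the linear system

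$$
\operatorname{tr}(A_*D)+\sigma_*s=\operatorname{tr}D\qquad\text{for all }(D,s)\in\mathfrak t. \tag{3.1}
$$

Thus $a_*$ is the orthogonal projection of $\mathbf 1$ onto $\mathfrak t$, and $S_*:=\operatorname{tr}A_*=|a_*|^2$. The functional $\chi(\zeta)=\langle\mathbf 1-a_*,\zeta\rangle$ vanishes on $\mathfrak t$.

**The positivity condition.** Call a basis of common eigenvectors of $\mathfrak t$ *adapted*. We require that in every adapted basis

$$
\mathbf 1-a_*=\sum_\omega p_\omega\,\omega\qquad\text{for some coefficients }p_\omega>0. \tag{3.2}
$$

A diagonal $\zeta$ orthogonal to all the weights lies in $\mathfrak s$, and hence in $\mathfrak t$ by maximality. By duality of polyhedral cones, (3.2) is therefore equivalent to

$$
\chi(\zeta)>0\quad\text{for every diagonal }\zeta\notin\mathfrak t\text{ with }\langle\omega,\zeta\rangle\ge0\text{ for all }\omega. \tag{3.3}
$$

**Necessity.** Write $K=\sum_\mu k_\mu\otimes k_\mu$ with covectors $k_\mu$. Then $U=|\mathbf u|^2$, where

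$$
\mathbf u=\big(\tfrac12c_{ij}{}^k,\ \tfrac1{\sqrt2}k_\mu,\ \tfrac1{\sqrt2}e^{\lambda\phi/2}B,\ \sqrt{\mathcal E}\big).
$$

The natural representation $\pi$ of $\mathfrak{gl}(\mathfrak g)\oplus\mathbb R$ on these tensors obeys $\pi(\zeta^T)=\pi(\zeta)^T$. For symmetric $\zeta$ we have $dU(\zeta)=2\langle\pi(\zeta)\mathbf u,\mathbf u\rangle$. Derivations of a solvable algebra take values in the nilradical, on which the $k_\mu$ vanish. Hence $\mathfrak s$ is exactly the annihilator of $\mathbf u$.

Let $(y,a)$ solve (2.9), and let $\zeta=(D,s)\in\mathfrak s$ commute with $a$. Pairing (2.9) with $[\zeta,\zeta^T]$ gives

$$
|\pi(\zeta^T)\mathbf u|^2=-\gamma\operatorname{tr}\big((I-A)[D,D^T]\big)=0 .
$$

The centralizer of $a$ in $\mathfrak s$ is thus closed under transposition. Choose in it a maximal commuting space $\mathfrak t'$ of symmetric elements. This space contains $a$.

If a real-diagonalizable $\zeta\in\mathfrak s$ commutes with $\mathfrak t'$, its symmetric part lies in $\mathfrak t'$. Its skew part is then real-diagonalizable, and so vanishes. Therefore $\mathfrak t'$ is maximal among all real-diagonalizable commuting subspaces, and after acting with $\mathcal G$ we may assume $\mathfrak t'=\mathfrak t$. Since $dU$ vanishes on $\mathfrak t$, equation (2.9) gives (3.1). We conclude that

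$$
a=a_*,\qquad dU=-2\gamma\chi. \tag{3.4}
$$

Now take an adapted basis and $\zeta=(\operatorname{diag}d_i,s)$ with all $\langle\omega,\zeta\rangle\ge0$. Orthonormalize the basis within each joint eigenspace of $\mathfrak t$, in order of increasing $d_i$. Let $\tilde\zeta$ have the same entries in the new basis.

The inequalities $\langle\omega,\zeta\rangle\geq0$ depend only on the flag of subspaces spanned by the vectors with $d_i\le\text{const}$. This flag is unchanged, so they hold for $\tilde\zeta$ as well. Hence

$$
2\gamma\chi(\zeta)=2\gamma\chi(\tilde\zeta)=-dU(\tilde\zeta)\ge0 .
$$

Equality requires $\tilde\zeta\in\mathfrak t$. In that case $\tilde\zeta$ is scalar on each joint eigenspace, so $\zeta=\tilde\zeta\in\mathfrak t$. This proves (3.3).

**Existence.** Assume $a_*\neq0$ and (3.3). Let $\mathcal X_{\mathfrak t}\subset\mathcal X$ be the totally geodesic subspace on which the joint eigenspaces $\mathfrak g_\nu$ of $\mathfrak t$ are orthogonal. Let $\alpha_\nu$ be the eigenvalue of $A_*$ on $\mathfrak g_\nu$, and let $V_\nu$ be the volume element of $h$ there. The function

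$$
\hat\chi=\sum_\nu(1-\alpha_\nu)\log V_\nu-\sigma_*\phi
$$

is affine along geodesics and has differential $\chi$. Define

$$
J=-\log P+\frac{2\hat\chi}{S_*}, \tag{3.5}
$$

with $J=+\infty$ where $P\le0$. This function is convex and invariant under $\exp\mathfrak t$. It is finite somewhere, since $U\to0$ when $h$ is scaled up.

Fix a point where $J$ is finite. Every orbit of $\exp\mathfrak t$ meets a geodesic ray from this point with direction $\zeta\perp\mathfrak t$, and $\zeta$ is diagonal in an orthonormal adapted basis. There are two cases.

- If some $\langle\omega,\zeta\rangle<0$, then $U\to\infty$ and the ray leaves the region $P>0$.
- Otherwise $\chi(\zeta)>0$ by (3.3), while $-\log P\geq-\log(-2\Lambda)$.

In both cases $J\to+\infty$. By convexity and compactness of the sphere of directions, $J$ has compact sublevel sets modulo $\exp\mathfrak t$, and it attains its minimum.

At the minimum, $dU=-2(P/S_*)\chi$ along $\mathcal X_{\mathfrak t}$. The normal directions are spanned by commutators $[\zeta,E]$ with $\zeta\in\mathfrak t$ and $E$ skew. Both sides vanish on these, since $\pi(\zeta)\mathbf u=0$ and $\zeta$ commutes with $a_*$. Inserting the result in $P=\frac12dU(\mathbf 1)+n\gamma$ gives $P/S_*=\gamma$. This is (2.9).

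**Uniqueness and the Maxwell equation.** By (3.4) and $P=\gamma S_*$, every scaling brane is $\mathcal G$-equivalent to a critical point of $J$, and hence to a minimum. On the geodesic joining two minima, $J$ is constant. By (2.6) the direction of this geodesic lies in $\mathfrak s$, and therefore in $\mathfrak t$. So the minimum is unique up to $\exp\mathfrak t$.

On a unimodular group, $\delta_hB=0$ means that $B$ is orthogonal to the exact invariant two-forms. Forms with different $\mathfrak t$-eigenvalues are orthogonal on $\mathcal X_{\mathfrak t}$. We have proved the following.

**Theorem 1.** *Let $\mathfrak g$ be unimodular and solvable with $K\ge0$. A scaling brane with data $(\mathfrak g,B,q)$ exists if and only if*

1. *$a_*\ne0$;*
2. *condition (3.2) holds in every adapted basis;*
3. *$B$ is coclosed at the minimum of $J$.*

*The third condition is automatic unless a nonzero exact invariant two-form has the same $\mathfrak t$-eigenvalue as $B$. The brane is unique up to $\mathcal G$ and rescalings of $t$ and $r$, and its exponents are $a_*$.*

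When the joint eigenspaces are one-dimensional, there is only one adapted basis up to scale and order. Condition (3.2) is then a single linear program. The thermodynamics of [1] applies to all these solutions, with entropy proportional to $T^{S_*}$.

## 4. Uniqueness beyond the scaling ansatz

We return to the general fields (2.1), with $\mathfrak g$ solvable and $K\ge0$. We assume that the exterior extends over $0\le\rho<\infty$ and that

$$
V\to\infty,\qquad\liminf_{\rho\to\infty}P>0. \tag{4.1}
$$

These conditions hold for scaling asymptotics, where $P\to\gamma S$. They also hold for locally AdS asymptotics, where $P\to-2\Lambda$.

### 4.1 A monotone function

We first show that $P>0$ everywhere. Write $\mathcal F=(P/n)\mathbf 1+\mathcal F_\perp$. Since $\nabla U=2(\mathcal F+C-\gamma\mathbf 1)$, we have $dU(\mathcal F_\perp)=2|\mathcal F_\perp|^2$. Also

$$
p:=-\tfrac1n\,dU(\mathbf 1)=\tfrac2n(-R+2\mathcal B+n\mathcal E)\ge0 .
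$$

It follows that

$$
\frac{(WP')'}W=-\operatorname{Hess}U(y',y')-dU(\mathcal F)\le pP .
$$

Let $\psi$ be the regular solution of $(W\psi')'=Wp\psi$ with $\psi(0)=1$, so that $\psi\geq1$. The quantity $W\psi^2(P/\psi)'$ vanishes at the horizon and is non-increasing. Thus $P/\psi$ is non-increasing. It is positive at large $\rho$, and hence positive everywhere.

Equations (2.2) and (2.7) now give $\ell>0$ and $x'>0$ for $\rho>0$. They also give $x''+x'^2\le-2\Lambda$, so $x'$ is bounded.

Use $x$ as the radial coordinate and put $v=dy/dx$. Since $x''(0)=P(0)/2>0$, this vector is regular at the horizon. It satisfies $\langle v,\mathbf 1\rangle=1$, and (2.7) becomes

$$
Pv+x'^2v_x=\tfrac12\nabla U-C+\gamma\mathbf 1. \tag{4.2}
$$

With $\Phi=-\log P$, define

$$
Z:=|v|^2-d\Phi(v)=\frac d{dx}\log\frac{NP}{x'}. \tag{4.3}
$$

The second expression follows from (2.3). On a scaling brane $Z=z/S$, so $Z$ is a running version of this ratio.

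Differentiation gives $Z_x=-\operatorname{Hess}\Phi(v,v)+\langle2v-\nabla\Phi,v_x\rangle$. By (4.2),

$$
2v-\nabla\Phi=-\frac2P\big(x'^2v_x+C-\gamma\mathbf 1\big).
$$

The vector $v_x$ is orthogonal to $\mathbf 1$, and by (2.4) it is orthogonal to $C$. Therefore

$$
\frac{dZ}{dx}=-\frac{\operatorname{Hess}U(v,v)}P-\frac{dU(v)^2}{P^2}-\frac{2x'^2}P|v_x|^2\le0. \tag{4.4}
$$

Integrate (4.3), and use the lower bound on $P$ and the upper bound on $x'$. This gives

$$
\limsup_{\rho\to\infty}\frac{\log N}{\log V}\le Z(\infty)\le Z(\text{horizon}). \tag{4.5}
$$

### 4.2 The value at the horizon

Let $a=(A,\sigma)\in\mathfrak s$ be real-diagonalizable, with $\operatorname{tr}A=\operatorname{tr}A^2+\sigma^2=S>0$. It need not be symmetric for the horizon metric.

Order an eigenbasis of $A$ by decreasing $\alpha_i$ and orthonormalize it at the horizon. Let $\tilde a=(\tilde A,\sigma)$, where $\tilde A=\operatorname{diag}(\alpha_i)$ in the new basis. Because $a\in\mathfrak s$, the components in this basis obey

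$$
c_{ij}{}^k\ne0\ \Rightarrow\ \alpha_k\ge\alpha_i+\alpha_j,\qquad
B_{ij}\neq0\ \Rightarrow\ \alpha_i+\alpha_j\le\tfrac{\lambda\sigma}2 .
$$

The electric weight, if present, is orthogonal to $\tilde a$. So $\langle\omega,\tilde a\rangle\le0$ for all weights, and $dU(\tilde a)\ge0$.

Suppose also that $\langle C,\tilde a\rangle=0$. This is trivial for unimodular $\mathfrak g$. Appendix A arranges it when $a$ belongs to a scaling brane with $B=0$ or with $A\geq0$.

Put $m=\tilde a/S$. Then $m-v$ is orthogonal to $\mathbf 1$ and to $C$. At the horizon the term $x'^2v_x$ vanishes, so (4.2) gives $d\Phi(m-v)=2\langle v,m-v\rangle$. Hence

$$
Z(\text{horizon})=|m|^2-|m-v|^2-d\Phi(m)\le|m|^2=\frac1S. \tag{4.6}
$$

### 4.3 The case of equality

Suppose the left side of (4.5) equals $1/S$. Then $Z\equiv1/S$, and by (4.4) and (2.6) the vector $v$ is constant and lies in $\mathfrak s$. In particular $P$ is constant.

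Define $r$ and $f$ by $x=S\log r+\text{const}$ and $f=(x'/S)^2$. Then $d\rho=dr/(r\sqrt f)$, and (4.3) gives $N\propto r\sqrt f$. The second equation of (2.7) becomes

$$
S\,(r\partial_r+1+S)f=P .
$$

Its solution vanishing at the horizon is the blackening function in (2.8). The fields therefore form a scaling brane with exponents $Sv$.

**Theorem 2.** *Let $\mathfrak g$ be solvable with $K\ge0$. Assume one of the following.*

- *The algebra is unimodular and $S:=S_*>0$.*
- *The data support a scaling brane with $z=1$ and exponent sum $S$, and either $B=0$ or $A\ge0$.*

*Then every black brane (2.1) with these data that satisfies (4.1) obeys*

$$
\limsup_{\rho\to\infty}\frac{\log N}{\log V}\le\frac1S ,
$$

*and equality forces it to be a scaling brane.*

In the unimodular case, equality selects the brane of Theorem 1. For $B=0$ it selects the brane built on the solvsoliton metric of $G$, which is unique up to isometry and scale [10]. A solution that approaches one of these scaling geometries, with the same data, is thus exactly (2.8). It has no anisotropic, off-diagonal or dilaton hair.

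## 5. Examples of homogeneous black branes

### 5.1 All solutions in five dimensions

Here $\mathfrak g$ is any three-dimensional Lie algebra. For $B=0$, semisimple algebras are excluded because their derivations are traceless. Section 3.1 and the list of solvsolitons in [10] leave the flat, Nil and VI$_h$ ($h\ne1$) horizons of [1].

For $B\ne0$, choose an orthonormal frame with $B\propto\theta^1\wedge\theta^2$. The Maxwell equation says that $\mathfrak k=\operatorname{span}(e_1,e_2)$ contains $[\mathfrak g,\mathfrak g]$. The Bianchi identity says that $E=\operatorname{ad}e_3|_{\mathfrak k}$ is traceless. Since $A$ preserves $\ker B$, we have $Ae_3=\alpha_3e_3$.

**Abelian $\mathfrak k$.** In this case $\mathrm{Ric}|_{\mathfrak k}=\frac12[E,E^T]$, $\mathrm{Ric}_{33}=-\operatorname{tr}(\operatorname{Sym}E)^2$ and $[A|_{\mathfrak k},E]=\alpha_3E$. If $\alpha_3\neq0$, then $E$ is nilpotent. If $\alpha_3=0$, equation (2.10) shows that $[E,E^T]$ commutes with $E$. Then $E$ is normal, and being traceless it is symmetric or skew. The horizon is therefore flat, Nil or Solv.

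With $\beta=\mathcal B/\gamma$ and $\eta=1-\mathcal E/\gamma$, equation (2.10) gives the following exponents.

| Horizon | $\alpha_1$ | $\alpha_2$ | $\alpha_3=k\eta$ |
|---|---|---|---|
| Flat | $\eta-\beta$ | $\eta-\beta$ | $\eta$ |
| Nil, $[e_3,e_1]\propto e_2$ | $\frac23\eta-\beta$ | $\frac43\eta-\beta$ | $\frac23\eta$ |
| Solv | $\eta-\beta$ | $\eta-\beta$ | $0$ |

In each case $\sigma=\frac\lambda2(\beta+\eta-1)$ and $\gamma=-2\Lambda/(1+2\eta-\beta)$. It remains to impose $\alpha_1+\alpha_2=\lambda\sigma/2$, and also $\lambda\sigma=-2S$ if $q\ne0$.

- *Magnetic solutions* have $\eta=1$ and $\beta=8/(\lambda^2+8)$. All three horizons occur, except for Solv at $\lambda=0$, where $S=0$.
- *Dyonic solutions* need $\lambda\neq0$. They have $\eta=(2+k/4+2k/\lambda^2)^{-1}$, $\beta=(1+k/4)\eta$ and $S=k\eta/2$. Solv is excluded. The other two reproduce the dyons of [1].

**Non-Abelian $\mathfrak k$.** We may take $[e_1,e_2]=\mu e_2$, $[e_3,e_1]=\nu e_2$ and $[e_3,e_2]=0$, with $\mu\ne0$. A symmetric derivation annihilates $e_1$ and preserves the line of $e_2$. Equation (2.4) then gives $\alpha_2=0$, and $S>0$ forces $\nu=0$. It follows that $\lambda\sigma=0$, so $q=0$, and (2.10) gives $\lambda=0$. This is the known solution $\mathrm{BTZ}\times H^2$ [18].

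**Magnetic Nil.** The list is now complete. For $\lambda\ne0$ its only entry missing from [1] is the magnetic Nil brane. With $\beta=8/(\lambda^2+8)$, it is

$$
ds^2=-r^2f\,dt^2+\frac{dr^2}{r^2f}+r^{4/3}dx^2+r^{4/3-2\beta}dy^2+b^2r^{8/3-2\beta}(dw-x\,dy)^2,
$$

$$
f=\frac{-6\Lambda}{(3-\beta)(11-6\beta)}\Big[1-\Big(\frac{r_h}r\Big)^{11/3-2\beta}\Big],\qquad \phi=\phi_0+\frac{\lambda\beta}2\log r,\qquad F=B_0\,dy\wedge dw,
$$

where

$$
b^2=\frac{-4\Lambda}{3(3-\beta)},\qquad \frac{B_0^2e^{\lambda\phi_0}}{b^2}=\frac{-2\Lambda\beta}{3-\beta}.
$$

It exists for every $\lambda$, including pure Einstein–Maxwell theory.

### 5.2 Higher-dimensional families

Suppose the weights of a basis are linearly independent, and that $\nabla U$ is diagonal for diagonal metrics. A solution of (3.2) then gives the brane explicitly. One sets the part of $U$ with weight $\omega$ equal to $\gamma p_\omega$, where

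$$
\gamma=\frac{-2\Lambda}{S+\sum_\omega p_\omega}.
$$

These equations are linear in $\phi_0$ and the logarithms of the metric coefficients.

**Filiform horizons.** Let $n\geq4$ and take

$$
[X_1,X_i]=X_{i+1}\quad(2\le i<n),\qquad B\propto\theta^1\wedge\theta^n,\qquad q=0 .
$$

The diagonal elements of $\mathfrak s$ have one-dimensional joint eigenspaces, so they form $\mathfrak t$. No exact form shares the eigenvalue of $B$.

Put $m=n-1$ and $\mathsf T=\binom n3$. Let $p_j$, for $j<m$, be the coefficient belonging to $[X_1,X_{j+1}]$, and let $p_m=\beta$ belong to $B$. Using $\alpha_i=\alpha_2+(i-2)\alpha_1$, the components of (3.2) give

$$
p_j=j\Big[\frac\beta m+\frac{\alpha_1(m-j)}2\Big],\qquad \alpha_1=\frac{2-n\beta}{\mathsf T+2},\qquad \alpha_2=1-p_1,\qquad \sigma=\frac{\lambda\beta}2 .
$$

The condition $\alpha_1+\alpha_n=\lambda\sigma/2$ fixes $\beta$, and hence $p_1$:

$$
\beta=\frac{1+\frac n{\mathsf T+2}}{\frac{\lambda^2}4+\frac1m+\frac{n^2}{2(\mathsf T+2)}}>0,\qquad
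p_1=\frac{m(m-1)-2(\mathsf T-1)\beta}{m(\mathsf T+2)} .
$$

Since $p_j/j$ is linear in $j$, all coefficients are positive exactly when $p_1>0$. By Theorem 1, the brane exists if and only if

$$
\lambda^2>\frac{4n(n+1)(n-4)}{3(n-1)(n-2)}. \tag{5.1}
$$

No such threshold occurs in five dimensions.

**A horizon group without a soliton.** In seven dimensions take

$$
[X_0,X_1]=X_2,\quad [X_0,X_3]=X_3,\quad [X_0,X_4]=-X_4,\qquad B\propto\theta^0\wedge\theta^2,\qquad q=0 .
$$

On an expanding solvsoliton, vectors orthogonal to the nilradical act by normal operators [10, Thm. 4.8]. The Jordan block of $\operatorname{ad}X_0$ makes this impossible. The group therefore supports no neutral or electric scaling brane.

For diagonal metrics, $\nabla U$ is diagonal and $B$ is coclosed. With $\beta=4/(\lambda^2+2)$, take

$$
A=\operatorname{diag}\big(0,\,1-\tfrac\beta2,\,1-\tfrac\beta2,\,1,\,1\big),\qquad\sigma=\frac{\lambda\beta}2 .
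$$

Then $a\in\mathfrak s$, and

$$
\mathbf 1-a=\tfrac\beta2\,(\epsilon_0+\epsilon_1-\epsilon_2,0)+\big(1-\tfrac{3\beta}2\big)(\epsilon_0,0)+\beta\,\big(\epsilon_0+\epsilon_2,-\tfrac\lambda2\big).
$$

All coefficients are positive for $\lambda^2>4$. The magnetic field thus supports a horizon that cannot occur in a vacuum scaling brane.

**General nilsolitons.** Every nilpotent group of dimension $n\geq2$ that admits a nilsoliton also supports a magnetic scaling brane for all sufficiently large $|\lambda|$. No flat directions need to be adjoined, in contrast with the dyonic construction of [1]. The proof is in Appendix B.

## 6. Conclusions and discussion

The convexity of $-R+\mathcal B+\mathcal E$ controls both the algebraic and the radial problem. It reduces the existence of a scaling brane to the conditions of Theorem 1 and fixes the exponents through (3.1). It also makes the running ratio $Z$ monotone, which gives Theorem 2. For fixed data, the scaling brane has the smallest asymptotic entropy exponent $S/z$ among the solutions considered in Sec. 4.

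The results have limits. For $n>3$ we have not classified magnetic solutions on groups that are non-unimodular or whose Killing form has negative directions. When an exact form shares the eigenvalue of $B$, the Maxwell equation remains a separate test on the unique minimum of $J$. Theorem 2 assumes staticity, $G$-invariance and the field strength (2.1). It allows branes whose charge becomes negligible at infinity, since these can satisfy the bound strictly. We have not studied $\Lambda=0$ or dynamical stability.

## Appendix A. Non-unimodular groups

Let $a$ belong to a scaling brane. We construct a vector $\tilde a$ with the properties used in (4.6), including $\langle C,\tilde a\rangle=0$.

Let $\mathfrak f_\alpha$ be the sum of the eigenspaces of $A$ with eigenvalue at least $\alpha$. Suppose first that the vector $H$ of the horizon metric lies in $\mathfrak f_0$. Since $\tau\circ A=0$, the vector $H$ is orthogonal to the eigenspaces with positive eigenvalue, so $\tilde AH=0$. Moreover $\operatorname{ad}H$ preserves every $\mathfrak f_\alpha$, and $A$ and $\tilde A$ agree on the successive quotients. Equation (2.4) for the scaling brane then gives

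$$
\langle C,\tilde a\rangle=\operatorname{tr}(\tilde A\operatorname{ad}H)=\operatorname{tr}(A\operatorname{ad}H)=\tau(AH)=0 .
$$

If $A\ge0$, then $\mathfrak f_0=\mathfrak g$ and we are done.

Now let $B=0$, so that the horizon of the scaling brane is a solvsoliton. We use Lauret's structure theorem [10, Thm. 4.8]. The orthogonal complement $\mathfrak a$ of the nilradical $\mathfrak n$ is Abelian and acts by normal operators. The derivation $\gamma A$ vanishes on $\mathfrak a$. On $\mathfrak n$ it equals $D_1-\operatorname{Sym}\operatorname{ad}H_0$, where $H_0\in\mathfrak a$ and $D_1$ is the positive definite nilsoliton derivation.

Let $\mathfrak n_0$ be the centralizer of $\mathfrak a$ in $\mathfrak n$. Then $\mathfrak a\oplus\mathfrak n_0$ is a Cartan subalgebra. It is preserved by $A$, and $A\geq0$ on it, so it lies in $\mathfrak f_0$.

Every regular element of $\mathfrak g$ lies in a Cartan subalgebra, and the Cartan subalgebras of a solvable algebra are conjugate under inner automorphisms [19]. If $H$ is regular, we may therefore conjugate $A$ so that $H\in\mathfrak f_0$. Since $B=0$, this preserves $a\in\mathfrak s$, and it also preserves (2.4).

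The map $h\mapsto H$ is open, so $H$ is regular for a dense set of metrics. For any other metric, approximate it by these and take a convergent subsequence of the vectors $\tilde a$, whose norm is fixed. The four properties

$$
\langle\tilde a,\mathbf 1\rangle=S,\qquad|\tilde a|^2=S,\qquad dU(\tilde a)\ge0,\qquad\langle C,\tilde a\rangle=0
$$

pass to the limit. They are all that (4.6) requires.

## Appendix B. Magnetic branes on nilsolitons

Let $\mathfrak g$ be nilpotent and admit a nilsoliton. Let $\mathfrak t_0$ be a maximal real-diagonalizable commuting subspace of $\operatorname{Der}\mathfrak g$. The neutral exponent matrix $A_0\in\mathfrak t_0$ is proportional to the nilsoliton derivation, and so is positive definite.

Since $H^2(\mathfrak g)\ne0$ [20], there is a closed, non-exact form $B_0$ that is an eigenform of $\mathfrak t_0$. Its eigenvalue $w$ satisfies $w(A_0)>0$. Let $\mathcal Z$ be the set of forms $B_0+d\xi$ with the same eigenvalue.

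For $q=0$ and $\lambda\ne0$, all $B\in\mathcal Z$ share the same $a_*$ and the same subspace

$$
\mathfrak t=\{(D,2w(D)/\lambda):D\in\mathfrak t_0\}.
$$

By (3.1), $A_*\to A_0$ as $|\lambda|\to\infty$. Put $\varphi=\lambda\phi/2$. Then $\sigma_*\phi=\delta\,\varphi$, where $\delta=4w(A_*)/\lambda^2$ tends to zero from above.

We minimize $J$ jointly over $y\in\mathcal X_{\mathfrak t}$ and $B\in\mathcal Z$. Modulo $\exp\mathfrak t$, we may reach $h$ from a fixed metric along a geodesic with initial vector $\zeta\perp\mathfrak t_0$, leaving $\varphi$ free.

Apply the existence argument of Sec. 3.2 to the neutral data, with $\Lambda$ replaced by $2\Lambda$. The resulting convex function has compact sublevel sets, so it grows at least linearly in $|\zeta|$. Its logarithmic term is bounded on the region $-R<-2\Lambda$. On that region the neutral function $\hat\chi_0$ therefore obeys $\hat\chi_0\ge k|\zeta|-\text{const}$, with $k>0$ independent of $\lambda$.

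Because $B_0$ is not exact, $|B|_h\ge\text{const}\cdot e^{-2|\zeta|}$ on $\mathcal Z$, with a positive constant. Hence $P>0$ implies $\varphi\le2|\zeta|+\text{const}$. Combining the two estimates, we find

$$
\hat\chi\ge\big(k-|A_*-A_0|-4\delta\big)|\zeta|+\delta|\varphi|-\text{const}
$$

wherever $J$ is finite. For large $|\lambda|$ the bracket is positive, so a sublevel set of $J$ has bounded $\zeta$ and $\varphi$. The condition $P>0$ then bounds $B$, and $J$ attains its minimum.

Stationarity in $y$ gives (2.9). Stationarity in $B$ makes $B$ orthogonal to the exact forms with eigenvalue $w$, and hence to all exact invariant forms. So $B$ is coclosed. It is nonzero because its cohomology class is nonzero, and we obtain a magnetic scaling brane.
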